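# On The Extendability Of Prym-Canonical And Other Nonspecial Curves

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $C\subset\mathbf P^r$ be a smooth complex projective curve of genus $g$, embedded by the complete linear series of a line bundle $L$ of degree $d$. An *extension* of $C$ is an integral surface $Y\subset\mathbf P^{r+1}$, not a cone, whose scheme-theoretic intersection with $\mathbf P^r$ is $C$. We identify two extensions if they differ by a projectivity fixing $\mathbf P^r$ pointwise. To first order, extensions are governed by the Gaussian map
$$\gamma_{K,L}:\ \ker\big(H^0(K)\otimes H^0(L)\to H^0(K+L)\big)\longrightarrow H^0(2K+L),$$
where $K$ is the canonical bundle. When $C$ is projectively normal, its cokernel is dual to the space of first order deformations of weight $-1$ of the affine cone ([W1]). The problem is whether every such deformation comes from an actual surface.

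For canonical curves this was raised by Wahl, who reduced it to the vanishing of certain obstruction spaces ([W2]). Arbarello, Bruno and Sernesi proved the vanishing for genus at least 11 and Clifford index at least 3 ([ABS]). Ciliberto, Dedieu and Sernesi then assembled all the extensions into a single variety ([CDS]); see also [R] for recent work on the subject. For other embeddings, Ciliberto and Dedieu have obtained results in degree $d\ge 4g-4$ by classifying the surfaces involved ([CD]).

To my knowledge the problem has remained open for nonspecial curves of degree near or below $2g$. The basic case is that of *Prym-canonical* curves, where $L=K+\eta$ with $\eta$ of order two. Hyperplane sections of Enriques surfaces are of this kind, and $\gamma_{K,K+\eta}$ plays for them the role that the Wahl map plays for K3 sections (see [CDGK]). The purpose of this paper is to prove the counterpart of the theorem of [ABS] for these curves, and for nonspecial curves in a wide range of degrees.

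Recall that $C$ is *Petri general* if $H^0(A)\otimes H^0(K-A)\to H^0(K)$ is injective for every line bundle $A$. The main result is the following.

**Theorem A.** *Let $L$ have degree $d\le 2g+2$, and suppose that $H^1(L-E)=0$ for every effective divisor $E$ of degree $5$. Assume that either*

*(a) $d\ge 2g+4-\frac12\operatorname{Cliff}(C)$, or*

*(b) $C$ is Petri general and $2d\ge 3g+11$.*

*Let $\mu$ be the corank of $\gamma_{K,L}$. Then:*

1. *$C$ has an extension if and only if $\mu>0$. More precisely, the extensions correspond bijectively to the one-dimensional subspaces of $(\operatorname{coker}\gamma_{K,L})^*$.*
2. *$C$ is a linear section of a normal, arithmetically Cohen–Macaulay variety $X\subset\mathbf P^{r+\mu}$ of dimension $\mu+1$. No linear section of $X$ containing $C$ is a cone, and those of dimension two are exactly the extensions of $C$.*

The condition on $H^1(L-E)$ says that $L$ is nonspecial and 4-very ample. No further generality of $C$ or $L$ is assumed. For Prym-canonical curves we obtain

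**Corollary 1.** *Let $C$ have Clifford index at least $12$, or be Petri general of genus at least $19$, and let $\eta$ be any line bundle of order two. The Prym-canonical curve $C\subset\mathbf P^{g-2}$ has an extension if and only if $\gamma_{K,K+\eta}$ is not surjective. Every extension is either an Enriques surface with at most rational double points, or a normal birationally ruled surface.*

**Corollary 2.** *In the situation of Corollary 1, suppose that one extension is a smooth Enriques surface. Then $\gamma_{K,K+\eta}$ has corank exactly one, and there is no other extension.*

I do not claim that these numerical bounds are optimal, and I do not decide which of the ruled extensions are limits of Enriques surfaces.

The proof also gives the analogue of the vanishing conjectured in [W2].

**Theorem B.** *Under the hypotheses of Theorem A, the obstruction space $T^2$ of the affine cone over $C$ is zero in all weights $\le -2$.*

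The method is to test an obstruction against a family of pencils, as was done for the Wahl map in [V1] and, in a different way, in [ABS]. Here each pencil of degree $r-3$ contributes second syzygies involving only four linear forms. An obstruction turns such a syzygy into a quadric containing a space model of $C$, and for a general pencil there is no such quadric. It then remains to show that these syzygies span. For canonical curves, spanning theorems of this type are due to Green and Kemeny ([G2], [K]).

To prove spanning we use the description of Koszul cohomology on symmetric products ([V2], [EL]), combined with dimension bounds for special divisors as in Agostini's work [A]. The same computation yields property $N_3$. That is a case of the Green–Lazarsfeld secant conjecture (compare [FK], [A]), and I claim no novelty for it.

In §1 both theorems are reduced to the spanning statement. In §2 this is deduced from two properties of pencils, which are verified in §3. The corollaries are proved in §4.

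## §1. A Reduction To Second Syzygies

Put $V=H^0(L)$ and $S=\operatorname{Sym}V$, and let $R=S/I$ be the coordinate ring of the affine cone $\hat C\subset V^*$. In this section we assume that $g>0$, $r\ge4$, and that $L$ has property $N_3$. This means that $R$ is normal and that its minimal resolution begins
$$K_{3,1}\otimes S(-4)\xrightarrow{\ \sigma\ }K_{2,1}\otimes S(-3)\xrightarrow{\ \rho\ }K_{1,1}\otimes S(-2)\xrightarrow{\ q\ }S .$$
Thus $q$ is a row of linearly independent quadrics, and $\rho,\sigma$ are matrices of linear forms.

Since $C$ has codimension at least three, $\operatorname{Ext}^i_S(R,S)=0$ for $i\le2$. Hence, for a row $o$ of forms and a row $h$ of constants,
$$o\sigma=0\ \Longrightarrow\ o=f\rho\ \text{ for some row of forms } f,\qquad\qquad h\rho=0\ \Longrightarrow\ h=0. \tag{1.1}$$

Call $\xi\in K_{3,1}$ *elementary* if there is a reduced divisor $D$ on $C$ such that, with $W=H^0(L-D)\subset V$, the entries of $\sigma\xi$ lie in $W$ and the map $S^2W\to H^0(2L)$ is injective.

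**Proposition 1.1.** *If $K_{3,1}$ is spanned by elementary syzygies, then the conclusions of Theorems A and B hold.*

The hypothesis is used only through the next lemma.

**Lemma 1.2.** *Assume that elementary syzygies span $K_{3,1}$. Let $o$ be a row of linear forms, or a row of constants, such that*
$$o(x)\ \text{ vanishes on }\ \ker\rho(x)\qquad\text{for every }x\in\hat C\setminus\{0\}. \tag{1.2}$$
*Then $o\sigma=0$.*

*Proof.* The columns of $\sigma(x)$ lie in $\ker\rho(x)$, so the entries of $o\sigma$ vanish on $C$. If $o$ is constant these entries are linear, hence zero.

Suppose that $o$ is linear, and let $\xi$ be elementary, with $D$ and $W$ as above. Write $\sigma\xi=\sum w_iv_i$, where the $w_i$ are a basis of $W$ and $v_i\in K_{2,1}$. Then
$$\sum w_i\,\rho v_i=0.$$
Let $x\in V^*$ represent a point of $D$, and differentiate this identity in the direction $x$. Since $w_i(x)=0$, we get $\sum w_i\,\rho(x)v_i=0$, and so $\rho(x)v_i=0$ for all $i$.

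By (1.2) the linear form $ov_i$ vanishes at every point of $D$, that is, it lies in $W$. Therefore $o\sigma\xi=\sum w_i\cdot ov_i$ is an element of $S^2W$ vanishing on $C$, and it must be zero. As such $\xi$ span $K_{3,1}$, the lemma follows. ∎

*Proof of Proposition 1.1.* We begin with Theorem B. Let $Z=\ker q$, and let $Z_0\subset Z$ be the submodule of Koszul relations. By definition, $T^2$ is the quotient of $\operatorname{Hom}(Z/Z_0,R)$ by the homomorphisms induced from $K_{1,1}\otimes S(-2)$.

An element of weight $-k$ is represented by a row $o$ of forms of degree $3-k$, so only $k=2,3$ need attention. Away from the vertex the cone is smooth, and $Z/Z_0$ is a subbundle of $K_{1,1}\otimes\mathcal O_{\hat C}$. Thus $o$ satisfies (1.2). By Lemma 1.2 and (1.1), its class is zero.

We now construct the extensions. A first order embedded deformation of weight $-1$ is a row $l$ of linear forms such that
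$$l\rho+q\rho'=0 \tag{1.3}$$
for a constant matrix $\rho'$, which is then unique. The trivial deformations are the derivatives $\partial_zq$, with $z\in V^*$. The quotient by these is $(\operatorname{coker}\gamma_{K,L})^*$ ([W1]; see also [CDS, §3]).

**Claim.** *Given (1.3), there is a unique constant row $h$ with $(q+l+h)(\rho+\rho')=0$.*

*Proof of the Claim.* We check that $o=l\rho'$ satisfies (1.2). Fix $x\in\hat C\setminus\{0\}$ and $v\in\ker\rho(x)$. By (1.3), $l(x)$ is a linear form on $\operatorname{coker}\rho(x)$, which is the conormal space of $\hat C$ at $x$. Hence $l(x)=-(\partial_zq)(x)$ for some $z\in V^*$.

Differentiating (1.3) at $x$ in the direction $z$, and applying the result to $v$, gives
$$l(x)\rho(z)v=l(x)\rho'v.$$
The coefficient of $\epsilon^2$ in $q(x+\epsilon z)\rho(x+\epsilon z)v=0$ gives $l(x)\rho(z)v=0$. So $o(x)v=0$, as required.

Lemma 1.2 now gives $l\rho'\sigma=0$. By (1.1) there is a unique constant row $h$ with
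$$l\rho'+h\rho=0. \tag{1.4}$$

It remains to see that $h\rho'=0$. Since $q\rho'\sigma=-l\rho\sigma=0$, we can write $\rho'\sigma=-\rho\sigma'$ with $\sigma'$ constant. Then
$$q\rho'\sigma'=-l\rho\sigma'=l\rho'\sigma=0,$$
so $\rho'\sigma'=0$. It follows that
$$h\rho'\sigma=-h\rho\sigma'=l\rho'\sigma'=0 .$$
By (1.1) the constant row $h\rho'$ has the form $f\rho$, so it vanishes for reasons of degree. ∎

Choose a complement $T$ to the trivial deformations, so that $\dim T=\mu$. For $t\in T$ write $l_t,\rho'_t,h_t$ for the data above. By uniqueness, $\rho'_t$ is linear and $h_t$ is quadratic in $t$. Let $X\subset\mathbf P^{r+\mu}$ be defined by the quadrics
$$q(x)+l_t(x)+h_t,\qquad (x,t)\in V^*\oplus T .$$
By the Claim all relations among the entries of $q$ lift. The coordinates on $T$ therefore form a regular sequence in the graded ring defined by these quadrics, with quotient $R$. As $R$ is a Cohen–Macaulay normal domain, so is that ring. The same holds for the section $X_{T'}$ obtained by restricting $t$ to a subspace $T'\subset T$.

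Suppose that $X_{T'}$ is a cone with vertex $(z,t)$. Its equations are then killed by differentiation in the direction $(z,t)$, and restricting to $V^*$ gives $\partial_zq+l_t=0$. This forces $t=0$. Then $z=0$ as well, because $C$ is not a cone. So no $X_{T'}$ is a cone.

Conversely, let $Y$ be an extension, with $\mathbf P^r=\{u=0\}$. Projective normality of $C$ makes $H^1(\mathcal I_Y(j-1))\to H^1(\mathcal I_Y(j))$ surjective for all $j$. These groups vanish for $j\le0$, hence always. So $R$ is the quotient of the coordinate ring of $Y$ by the nonzerodivisor $u$, and both $q$ and $\rho$ lift. Thus $Y$ has equations $q+ul+u^2h$ satisfying (1.3) and (1.4), and it is determined by $l$.

Projectivities fixing $\mathbf P^r$ pointwise replace $l$ by $\lambda l+\partial_zq$, with $\lambda\neq0$. We may therefore take $l\in T$, and it is then unique up to a scalar. It is nonzero, since $l=0$ gives $h=0$ and a cone. Hence $Y=X_{T'}$ for a unique line $T'\subset T$. ∎

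## §2. Spanning By Elementary Syzygies

From now on $L$ is nonspecial, and we set
$$n=r-3=d-g-3 .$$
Let $C_m$ be the $m$-th symmetric product of $C$. For a line bundle $B$, let $E_B$ be the vector bundle on $C_m$ with fibre $H^0(B|_D)$ at $D$. For $m<g$, the evaluation map
$$\varphi_m:H^0(K)\otimes\mathcal O_{C_m}\longrightarrow E_K$$
drops rank along the scheme $C^1_m=\{D: h^0(D)\ge2\}$. Every component of this scheme has dimension at least $2m-g-1$.

Call $D\in C^1_n$ *good* if:

- $D$ is reduced, $h^0(D)=2$, and the scheme $C^1_n$ is smooth at $D$;
- either $h^0(L-D)>4$, or $S^2H^0(L-D)\to H^0(2L-2D)$ is injective.

**Theorem 2.1.** *Suppose that $n<g$, that $2n\ge g+5$, and that $H^1(L-E)=0$ for all effective $E$ of degree $5$. Assume that*

1. *$\dim C^1_m=2m-g-1$ for $m=n-1$ and $m=n$;*
2. *the general point of every component of $C^1_n$ is good.*

*Then $L$ has property $N_3$, and $K_{3,1}$ is spanned by elementary syzygies.*

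*Proof.* Let $\Omega=\bigoplus_jH^0(K+jL)$, and let $K_{p,j}(\Omega)$ denote its Koszul cohomology over $S$. Put $N=\det E_L$ on $C_m$. We use the following description ([V2], [EL, §1]). One has $H^0(N)=\wedge^mV$, and $H^0(E_K\otimes N)$ is the space of Koszul cycles in $\wedge^{m-1}V\otimes H^0(K+L)$. The map
$$H^0(K)\otimes H^0(N)\longrightarrow H^0(E_K\otimes N) \tag{2.1}$$
induced by $\varphi_m$ is the Koszul differential. Its cokernel is $K_{m-1,1}(\Omega)$. Since $H^0(K-L)=0$, its kernel is $K_{m,0}(\Omega)$.

Concretely, regard $s\in\wedge^{m-1}V\otimes H^0(K+L)$ as a function $s(z_1,\dots,z_{m-1};x)$, alternating in $z_i\in V^*$, with $x\in C$. We use the same letter for a point of $C$ and a vector representing it. Then $s$ is a cycle exactly when
$$s(x,z_2,\dots,z_{m-1};x)=0\quad\text{identically.} \tag{2.2}$$
The value of the corresponding section at a reduced divisor $x_1+\dots+x_m$ has components
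$$\pm\, s(x_1,\dots,\widehat{x_i},\dots,x_m;x_i),\qquad i=1,\dots,m. \tag{2.3}$$

We need a vanishing statement, whose proof is given below.

**Lemma 2.2.** *For $m=n-1$ and $m=n$, we have $H^i(\ker\varphi_m\otimes N)=0$ for $i=0,1$. Moreover $\operatorname{coker}\varphi_m$ has no embedded associated points.*

Take first $m=n-1=r-4$. The lemma gives $K_{r-4,0}(\Omega)=0$. Since $K_{p+1,0}(\Omega)$ injects into $V\otimes K_{p,0}(\Omega)$, we get $K_{p,0}(\Omega)=0$ for all $p\ge r-4$. Green's duality [G1] states that
$$K_{p,j}(C,L)^*\sim K_{r-1-p,\,2-j}(\Omega).$$
So $K_{p,2}(C,L)=0$ for $p\le3$. Also $K_{p,j}(C,L)=0$ for $j\ge3$, because $\Omega$ vanishes in negative degrees. This is property $N_3$.

In particular $R$ is Cohen–Macaulay with canonical module $\Omega$, and their minimal resolutions are dual to each other. The linear part of the differential of a minimal resolution is given on Koszul cohomology, up to sign, by contraction. Hence we may identify
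$$K_{3,1}^*=K_{n-1,1}(\Omega),\qquad K_{2,1}^*=K_{n,1}(\Omega),$$
in such a way that for $z\in V^*$ the transpose of $\sigma(z)$ is, up to sign,
$$\iota_z:K_{n,1}(\Omega)\longrightarrow K_{n-1,1}(\Omega). \tag{2.4}$$

Now take $m=n$, and put $\mathcal C=\operatorname{coker}\varphi_n$. By the vanishing of $H^1$ in Lemma 2.2, every section of $(\operatorname{im}\varphi_n)\otimes N$ lies in the image of (2.1). We obtain an injection
$$K_{3,1}^*\hookrightarrow H^0(\mathcal C\otimes N). \tag{2.5}$$
Near a good point $D$, the sheaf $\mathcal C$ is a line bundle on the smooth scheme $C^1_n$. Evaluation at $D$ therefore defines, up to a scalar, an element $\xi_D\in K_{3,1}$.

A section of $\mathcal C\otimes N$ vanishing at all good points vanishes on a dense open subset of $C^1_n$. It is then zero, because $\mathcal C$ has no embedded associated points. By (2.5), *the $\xi_D$ span $K_{3,1}$*. We show that each of them is zero or elementary. Write $D=x_1+\dots+x_n$, and note that $h^0(L-D)\ge r+1-n=4$.

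Suppose that $h^0(L-D)>4$, so that the $x_i$ are linearly dependent. For each $i$, either the other $n-1$ points are dependent, or $x_i$ lies in their span. In both cases (2.3) vanishes for every cycle $s$, by alternation and (2.2). So $\xi_D=0$.

Suppose that $h^0(L-D)=4$. Let $s'\in\wedge^nV\otimes H^0(K+L)$ be a cycle. The components of $\iota_{x_j}s'$ at $D$ are
$$\pm\, s'(x_j,x_1,\dots,\widehat{x_i},\dots,x_n;x_i).$$
They vanish by alternation if $i\ne j$, and by (2.2) if $i=j$. By (2.4), $\sigma(x_j)\xi_D=0$ for all $j$. Thus the entries of $\sigma\xi_D$ lie in $H^0(L-D)$. As $D$ is good, $\xi_D$ is elementary. ∎

*Proof of Lemma 2.2.* By assumption (1), $\varphi_m$ degenerates in the expected codimension $g-m+1$. Its Buchsbaum–Rim complex is therefore exact ([E, Theorem A2.10]). So $\operatorname{coker}\varphi_m$ is Cohen–Macaulay, which proves the last assertion. Moreover $\ker\varphi_m$ has a resolution with $k$-th term
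$$\wedge^{m+1+k}H^0(K)\otimes S^kE_K^*\otimes\det E_K^*,\qquad 0\le k\le g-m-1 .$$

For a line bundle $B$ on $C$, let $B^{(m)}$ be the natural descent of $B^{\boxtimes m}$ to $C_m$. With $\eta=L-K$ we have $N\otimes\det E_K^*=\eta^{(m)}$. We shall prove that
$$H^p(C_m,S^kE_K^*\otimes\eta^{(m)})=0\qquad\text{for }p<m-1,\quad 0\le k\le g-m-1. \tag{2.6}$$
This suffices: for $i\le1$ we have $i+k\le g-m<m-1$, since $2m\ge g+3$.

First observe that
$$H^0(\eta+F)=0\quad\text{for every effective }F\text{ of degree}\le g-n. \tag{2.7}$$
Indeed $\deg\eta=n+5-g$. If $\eta+F$ were equivalent to an effective divisor $E$, then $\deg E\le5$ and $H^1(L-E)=H^1(K-F)\ne0$, contrary to hypothesis.

Let $\mathcal U\subset C_m\times C$ be the universal divisor. By relative duality, $E_K^*$ is the direct image of $\mathcal O_{\mathcal U}(\mathcal U)$. That sheaf is resolved by the complex $[\mathcal O\to\mathcal O(\mathcal U)]$, placed in degrees $-1,0$. By the Künneth formula over $C_m$, the groups in (2.6) are the $\mathfrak S_k$-invariants in the hypercohomology, on $C_m\times C^k$, of
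$$\eta^{(m)}\otimes\bigotimes_{i=1}^k\,[\mathcal O\to\mathcal O(\mathcal U_i)] .$$
Here $\mathfrak S_k$ acts with the usual sign rule for complexes.

The term of degree $-j$ is a sum over the subsets $J\subset\{1,\dots,k\}$ with $j$ elements. The group $\mathfrak S_J$ acts on the corresponding summand by its geometric action times the sign. So the invariant cohomology of this term embeds in
$$H^*(C^j,\mathcal O)^{\rm sign}\otimes H^*\Big(C_m\times C^{k-j},\ \eta^{(m)}\big(\textstyle\sum_{i\notin J}\mathcal U_i\big)\Big).$$

The first factor lies in degrees $\ge j-1$. Indeed, a Künneth component of lower degree has two factors $H^0(\mathcal O_C)$, and is fixed by the transposition exchanging them.

For the second factor, restrict to the fibre over $(y_i)\in C^{k-j}$. The bundle becomes $(\eta+\sum y_i)^{(m)}$, whose cohomology is a direct summand of $H^*(C,\eta+\sum y_i)^{\otimes m}$. Since $k\le g-n$, (2.7) shows that this is concentrated in degree $m$. By the Leray spectral sequence, the second factor lies in degrees $\ge m$.

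The term of degree $-j$ thus contributes only in total degrees at least $-j+(j-1)+m=m-1$. This proves (2.6). ∎

## §3. Pencils Of Degree $r-3$

Under the hypotheses of Theorem A we have $n<g$. Write $e=g-n\ge1$ and $c=\operatorname{Cliff}(C)$. In case (b), the degree bound says exactly that $2n\ge g+5$. In case (a), since $c\le (g-1)/2$, we have
$$c\ge 2e+2,\qquad g\ge 4e+5, \tag{3.1}$$
and again $2n\ge g+5$. By Proposition 1.1 and Theorem 2.1, Theorems A and B will follow from

**Proposition 3.1.** *In both cases (a) and (b), assumptions (1) and (2) of Theorem 2.1 hold.*

*Proof.* We use three standard facts from [ACGH, Ch. IV], the last two combined with the base point free pencil trick.

- The general point $D$ of any component of $C^1_m$ has $h^0(D)=2$.
- If $|D|$ is a base point free pencil and $H^0(K-2D)=0$, then $C^1_m$ is smooth of dimension $2m-g-1$ at $D$.
- At a base point free pencil in $|A|$, complete or not, of degree $b$, the scheme $G^1_b$ of pencils has tangent space of dimension
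$$2b-g-2+h^1(2A)=h^0(2A)-3. \tag{3.2}$$

If $h^1(2A)\ge2$, then $2A$ contributes to the Clifford index, so $h^0(2A)\le b+1-c/2$. Hence (3.2) is at most
$$b-2-\tfrac c2\quad\text{if }h^1(2A)\ge2,\qquad\qquad 2b-g-1\quad\text{if }h^1(2A)\le1. \tag{3.3}$$
On a Petri general curve, $h^1(2A)$ is always zero.

*Step 1: $C^1_{n-1}$ has the expected dimension.* Put $m=n-1$, and let $\Sigma$ be a component of $C^1_m$. Let $A$, of degree $b\le m$, be the moving part of a general member of $\Sigma$. Then $\dim\Sigma$ is at most the number (3.2) plus $1+(m-b)$.

If $h^1(2A)=0$, or if $h^1(2A)=1$ and $b<m$, this is at most $2m-g-1$. That settles case (b), and leaves two possibilities in case (a).

If $h^1(2A)\ge2$, then (3.1) and (3.3) give
$$\dim\Sigma\le m-1-\tfrac c2\le m-e-2=2m-g-1 .$$
If $h^1(2A)=1$ and $b=m$, then $K-2A$ is effective of degree $2e$. So $A$ depends on at most $2e$ parameters, and
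$$\dim\Sigma\le 2e+1\le g-2e-3=2m-g-1.$$

*Step 2: $C^1_n$ is generically smooth of the expected dimension.* By Step 1, the divisors in $C^1_n$ whose linear series has a base point form a set of dimension at most $2n-g-2$. So the general point $D$ of any component is a general member of a complete base point free pencil. In particular it is reduced. The classes of these pencils form a family of dimension at least
$$2n-g-2=g-2e-2. \tag{3.4}$$
We need $H^0(K-2D)=0$. This is automatic in case (b). In case (a), the classes with $K-2D$ effective depend on at most $\deg(K-2D)=2e-2$ parameters, which is less than (3.4) by (3.1).

*Step 3: the residual series lies on no quadric.* The bundle $B=L-D$ has degree $g+3$. Suppose that $h^0(B)=4$ and that $S^2H^0(B)\to H^0(2B)$ is not injective. Then $|B|$ maps $C$ to a nondegenerate curve on a quadric of rank three or four in $\mathbf P^3$. The rulings give
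$$B=A_1+A_2+F,$$
where $F$ is effective and each $|A_i|$ contains a base point free pencil; in rank three, $A_1=A_2$. Put $b_i=\deg A_i$, so that $b_1+b_2\le g+3$. It suffices to show that such $B$ form a family of dimension less than (3.4).

In case (b), that dimension is at most
$$\sum_i(2b_i-g-2)+(g+3-b_1-b_2)=b_1+b_2-g-1\le2,$$
whereas (3.4) is at least $3$.

In case (a), each $b_i$ is at least the gonality, hence at least $c+2$. Therefore each $b_i\le g+1-c$. Since $c\ge4$, this gives $2b_i-g-1\le b_i-2-c/2$. By (3.3), the dimension is at most
$$\sum_i\big(b_i-2-\tfrac c2\big)+(g+3-b_1-b_2)=g-1-c\le g-2e-3 .$$

So the general point of every component of $C^1_n$ is good. ∎

This completes the proof of Theorems A and B.

## §4. Prym-Canonical Curves

Let $L=K+\eta$, with $\eta$ of order two. Then $d=2g-2$. The inequality in (a) becomes $\operatorname{Cliff}(C)\ge12$, and the one in (b) becomes $g\ge15$.

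*Proof of Corollary 1.* Suppose that $H^1(L-E)\ne0$ for an effective $E$ of degree five. Then $E-\eta\sim E'$ with $E'$ effective and $E'\neq E$. Hence $2E\sim2E'$, and $C$ has gonality at most $10$. But the gonality is at least $14$ if $\operatorname{Cliff}(C)\ge12$. It equals $\lfloor (g+3)/2\rfloor\ge11$ if $C$ is Petri general and $g\ge19$. So Theorem A applies and gives the first assertion.

Let $Y$ be an extension. By Theorem A it is normal and $H^1(\mathcal O_Y)=0$. It is smooth along $C$. On the minimal resolution $\pi:Y'\to Y$, adjunction gives $K_{Y'}|_C=\eta$.

If $Y$ is not birationally ruled, some positive multiple of $K_{Y'}$ is linearly equivalent to an effective divisor $G$. Since $G\cdot C=0$, this divisor is $\pi$-exceptional. It is also $\pi$-nef, because the resolution is minimal. Negative definiteness gives $G=0$.

Thus $K_{Y'}$ is torsion and the singularities of $Y$ are rational double points. In particular $H^1(\mathcal O_{Y'})=0$. As $K_{Y'}|_C$ is nontrivial, $Y'$ is an Enriques surface. ∎

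*Proof of Corollary 2.* By Theorem A the corank is at least one. If it were larger, part (2) of that theorem would exhibit the smooth Enriques surface as a hyperplane section of an irreducible threefold which is not a cone. By the genus bound of [KLM], this requires $g\le17$, whereas here $g\ge19$. So the corank is one, and uniqueness follows from part (1). ∎

**Remark.** For Petri general curves with $15\le g\le18$, Corollary 1 holds with the same proof, provided that $\eta$ is not a difference of two effective divisors of degree five.
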